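# A short proof of Hawkes's conjecture on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Duquesne's form of Hawkes's conjecture: the Hausdorff measure with Hawkes's gauge on the boundary of a Galton–Watson tree is a constant multiple of the branching measure, and the reciprocal constant is the upper density at typical points. The proof rests on one inequality for the expected cost of an optimal cover. It uses no size-biased tree, no zero–one law and no analysis of exceptional rays. It also gives explicit bounds on the constant.

## 1. The theorem and its history

Let $T$ be a Galton–Watson tree whose offspring law $\xi$ satisfies

$$
m:=\sum_k k\,\xi(k)\in(1,\infty),\qquad \sum_{k\ge2}k\log k\;\xi(k)<\infty. \tag{1}
$$

Vertices are finite words of positive integers, and $|v|$ is the length of the word $v$. For an infinite word $u$, let $u|n$ be its prefix of length $n$. Two distinct infinite words are at distance $e^{-n}$, where $n$ is the length of their longest common prefix. We write $B(u,r)$ for the open ball. The *cylinder* $B_v$ is the set of infinite words with prefix $v$, and it has diameter $e^{-|v|}$. The boundary $\partial T$ is the compact set of infinite words all of whose prefixes lie in $T$.

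Let $G_n$ be the $n$th generation of $T$, and put

$$
X_k(v)=m^{-k}\,\#\{w\in G_{|v|+k}: w\text{ extends }v\},\qquad W(v)=\lim_{k\to\infty}X_k(v).
$$

At the root we write $X_k$ and $W$. The limits exist almost surely, and under (1) the Kesten–Stigum theorem [5] gives $\mathbb E W=1$. The *branching measure* $M$ is the finite Borel measure, carried by $\partial T$, with

$$
M(B_v)=m^{-|v|}W(v).
$$

Let $F(x)=-\log\mathbb P(W>x)$ and $F^{-1}(x)=\inf\{y\ge0:F(y)>x\}$. Hawkes's gauge is

$$
g(r)=r^{\log m}\,F^{-1}(\log\log(1/r))\quad(0<r<1/e),\qquad g(0)=0.
$$

The Hausdorff measure $\mathcal H_g(A)$ is the limit, as $\varepsilon\downarrow0$, of the infimum of $\sum_i g(\operatorname{diam}C_i)$ over countable covers of $A$ by sets of diameter at most $\varepsilon$. It is a metric outer measure, hence a measure on the Borel sets. We never need $g$ to be monotone.

**Theorem.** *Assume (1), and suppose that for some $K<\infty$,*

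$$
F^{-1}(2x)\le K\,F^{-1}(x)\quad\text{for all large }x. \tag{2}
$$

*Then there is a constant $c\in[K^{-2},2K]$, depending only on $\xi$, such that almost surely:*

*(a) $\mathcal H_g(\,\cdot\cap\partial T)=c\,M$ as Borel measures;*

*(b) for $M$-almost every $u$,*

$$
\limsup_{r\to0}\frac{M(B(u,r))}{g(r)}=\frac1c .
$$

### Previous results

Hawkes [4] conjectured that $\mathcal H_g(\partial T)=cW$ when $F$ is regularly varying with positive index. Liu [6] studied exact gauges for several classes of offspring laws. Watanabe [9, Theorem 1.6] proved the conjecture, assuming only that $F$ is comparable to a regularly varying function, and characterized the constant. Duquesne [1, Theorem 1.1] proved (a) and (b), with $0<c<\infty$, under the weaker hypothesis $\sup_{x\ge1}F^{-1}(2x)/F^{-1}(x)<\infty$. This implies (2), so the theorem above contains his.

Both proofs first study the mass of balls along a typical ray. Watanabe uses limit theorems for shift self-similar additive sequences. Duquesne's proof, the simplest I know of, has four stages.

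1. Identify the law of the tree with an $M$-typical ray as that of the size-biased tree of Lyons, Pemantle and Peres [7].
2. Decompose the mass along the spine, and apply both Borel–Cantelli lemmas and Kolmogorov's zero–one law to obtain (b).
3. Show by a separate spine estimate that the rays of exceptionally small upper density form an $\mathcal H_g$-null set.
4. Deduce (a) from a comparison theorem of Rogers–Taylor type and an exact density lemma.

### What is new

The contribution is the proof, together with the bounds on $c$ that it produces. We prove (a) directly, without following any ray. Let $a_n$ be the expected cost of an optimal cover of $\partial T$ by sets of diameter at most $e^{-n}$. The main observation is that

$$
a_n\le \mathbb E\min\bigl(F^{-1}(\log n),\;a_{n+k}X_k\bigr).
$$

If $a_n$ became large, this would force it to grow faster than the trivial bound $a_n\le F^{-1}(\log n)$ allows. So $(a_n)$ is bounded, and martingale convergence gives (a) with $c=\lim a_n$. Stages 1–3 disappear. What remains of stage 4 is a pair of short covering arguments, needed only for (b).

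The other ingredients are classical. Optimal covers are the cut-set sums studied by Falconer [2]. The idea that self-similarity makes an integrable Hausdorff measure proportional to the martingale limit is familiar from the work of Graf, Mauldin and Williams [3] and Liu [6]. The Cauchy–Schwarz estimate in Step 3 also appears in [1]. The covering arguments in Step 4 are tree versions of those of Rogers and Taylor [8]. No result of these papers is assumed below.

## 2. Preliminaries

Let $\mathcal F_n$ be the $\sigma$-field generated by $G_0,\dots,G_n$. Given $\mathcal F_n$, the subtrees $T_v$ rooted at the vertices $v\in G_n$ are independent copies of $T$. In particular, for measurable $f\ge0$,

$$
\mathbb E\sum_{v\in G_n}f(T_v)=m^n\,\mathbb E f(T). \tag{3}
$$

### Quantiles of $W$

For $t>1$ put

$$
\varphi(t)=F^{-1}(\log t)=\inf\{y\ge0:\mathbb P(W>y)<1/t\}.
$$

This function is nondecreasing, is positive for large $t$, and satisfies

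$$
\mathbb P(W>\varphi(t))\le 1/t\le\mathbb P(W\ge\varphi(t)). \tag{4}
$$

By (2), we can fix an integer $n_0\ge2$ such that

$$
0<\varphi(n^2)\le K\varphi(n)\qquad(n\ge n_0). \tag{5}
$$

Iterating (5) and using (4) gives $\mathbb P(W>K^j\varphi(n_0))\le n_0^{-2^j}$ for all $j\ge0$. Hence $\mathbb E W^2<\infty$. Let $\sigma^2$ be the variance of $W$. Since $W-X_k=m^{-k}\sum_{v\in G_k}(W(v)-1)$, conditioning on $\mathcal F_k$ gives $\mathbb E(W-X_k)^2=\sigma^2m^{-k}$. Therefore

$$
\mathbb E|W-X_k|\le\sigma m^{-k/2}. \tag{6}
$$

### Optimal covers

For $n\ge2$ put $g_n=g(e^{-n})=m^{-n}\varphi(n)$. By (4) and Markov's inequality, $\varphi(n)\le n$, so $g_n\to0$. Define

$$
H_n(A)=\inf\Bigl\{\sum_{v\in S}g_{|v|}\;:\;A\cap\partial T\subset\bigcup_{v\in S}B_v,\ \ |v|\ge n\text{ for all }v\in S\Bigr\}.
$$

A set with at least two points lies in a cylinder of the same diameter, and a single point lies in cylinders of arbitrarily small cost. Consequently

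$$
H_n(A)\uparrow H(A):=\mathcal H_g(A\cap\partial T).
$$

Each $H_n(B_v)$ is a random variable. Indeed, by compactness we may restrict the infimum to the countably many finite sets $S$. By König's lemma, a given finite $S$ is a cover exactly when each word in a certain deterministic list has finitely many descendants in $T$.

Set

$$
a_n=\mathbb E H_n(\partial T),\qquad c=\lim_{n\to\infty}a_n=\mathbb E H(\partial T)\in[0,\infty].
$$

The sequence $(a_n)$ is nondecreasing. Taking $S=G_n$ shows that $a_n\le\varphi(n)$.

A cylinder allowed in the definition of $H_N$ lies in exactly one cylinder $B_w$ with $|w|=N$. So for $|v|\le N$,

$$
H_N(B_v)=\sum_{w\in G_N,\ w\text{ extends }v}H_N(B_w). \tag{7}
$$

For fixed $N$, every summand is the same function of its subtree $T_w$. Given $\mathcal F_N$, the summands therefore have a common deterministic mean. Taking $v$ to be the root shows that this mean is $m^{-N}a_N$. Thus, for $|v|=n$ and $N=n+k\ge2$,

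$$
\mathbb E\bigl[H_{n+k}(B_v)\mid\mathcal F_{n+k}\bigr]=m^{-n}a_{n+k}X_k(v). \tag{8}
$$

## 3. Proof of the theorem

### Step 1: $c\le2K$

Let $n\ge2$ and $v\in G_n$. We may cover $B_v$ by itself or by smaller cylinders, so

$$
H_n(B_v)\le\min\bigl(g_n,\,H_{n+k}(B_v)\bigr).
$$

By (8), the conditional mean of $H_n(B_v)$ given $\mathcal F_{n+k}$ is therefore at most $m^{-n}\min(\varphi(n),a_{n+k}X_k(v))$. Sum over $v\in G_n$ and take expectations. By (7) and (3), we obtain $a_n\le\mathbb E\min(\varphi(n),a_{n+k}X_k)$. Since $\mathbb EX_k=1$, this says that

$$
\boxed{\;a_{n+k}-a_n\ \ge\ \mathbb E\bigl(a_{n+k}X_k-\varphi(n)\bigr)_+\;} \tag{9}
$$

Fix $k\ge n_0$ and sum (9) over $n=k,2k,\dots,(k-1)k$. The left side telescopes to $a_{k^2}-a_k\le\varphi(k^2)$. On the right, $a_{n+k}\ge a_k$ and $\varphi(n)\le\varphi(k^2)$. Using (6) and then (4), we get

$$
\begin{aligned}
\frac{\varphi(k^2)}{k-1}
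&\ge\mathbb E\bigl(a_kX_k-\varphi(k^2)\bigr)_+\\
&\ge\mathbb E\bigl(a_kW-\varphi(k^2)\bigr)_+-a_k\sigma m^{-k/2}\\
&\ge\frac{a_k\varphi(k)-\varphi(k^2)}{k}-a_k\sigma m^{-k/2}.
\end{aligned}
$$

Multiply by $k/\varphi(k)$, rearrange and apply (5):

$$
a_k\Bigl(1-\frac{\sigma k\,m^{-k/2}}{\varphi(k)}\Bigr)\le\Bigl(1+\frac{k}{k-1}\Bigr)K.
$$

Letting $k\to\infty$ gives $c\le2K$.

### Step 2: $H=cM$

Fix a word $v$ and let $k\to\infty$ in (8). The right side tends almost surely to $cM(B_v)$.

By Step 1, $H(B_v)$ is integrable, so $H_N(B_v)\to H(B_v)$ in $L^1$. Since $H(B_v)$ is a function of $T$, martingale convergence gives $\mathbb E[H(B_v)\mid\mathcal F_N]\to H(B_v)$ in $L^1$. Conditional expectation is a contraction of $L^1$, so the left side of (8) tends to $H(B_v)$ in $L^1$.

Hence, almost surely, $H(B_v)=cM(B_v)$ for all of the countably many words $v$. Finite Borel measures that agree on cylinders are equal, so $H=cM$.

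### Step 3: $c\ge K^{-2}$

Put $b=K^{-2}$ and let $n\ge n_0$. For every cover $S$ allowed in the definition of $H_n(\partial T)$,

$$
bW\le\sum_{v\in S}bM(B_v)\le\sum_{v\in S}g_{|v|}+\sum_{j\ge n}\sum_{v\in G_j}\bigl(bM(B_v)-g_j\bigr)_+ .
$$

Take the infimum over $S$ and then expectations. By (3),

$$
b\le a_n+\sum_{j\ge n}\mathbb E\bigl(bW-\varphi(j)\bigr)_+ .
$$

By (5), $\varphi(j)\ge b\,\varphi(j^4)$. Cauchy–Schwarz and (4) then give

$$
\mathbb E\bigl(bW-\varphi(j)\bigr)_+\le b\,\mathbb E\bigl[W\mathbf 1_{\{W>\varphi(j^4)\}}\bigr]\le b\,(\mathbb EW^2)^{1/2}j^{-2}.
$$

This is summable in $j$, so letting $n\to\infty$ gives $b\le c$. This completes the proof of (a), and so of Hawkes's conjecture.

### Step 4: (a) implies (b)

Fix a realization for which $H=cM$, and put

$$
D(u)=\limsup_{n\to\infty}\frac{M(B_{u|n})}{g_n}=\limsup_{n\to\infty}\frac{W(u|n)}{\varphi(n)}.
$$

We first show that $D=1/c$ holds $M$-almost everywhere.

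*Lower bound.* Let $0<\lambda<1/c$, and set

$$
L_n=\{u:M(B_{u|j})\le\lambda g_j\text{ for all }j\ge n\}.
$$

Every cylinder $B_v$ with $|v|\ge n$ that meets $L_n$ has $M(B_v)\le\lambda g_{|v|}$. Hence

$$
M(L_n)\le\lambda H_n(L_n)\le\lambda c\,M(L_n),
$$

which forces $M(L_n)=0$. The sets $L_n$ cover $\{D<\lambda\}$, so $D\ge\lambda$ almost everywhere.

*Upper bound.* Let $\lambda>1/c$, and set

$$
U_n=\{u:M(B_{u|j})>\lambda g_j\text{ for some }j\ge n\},\qquad U=\bigcap_nU_n.
$$

Taking the first such $j$ for each $u$ partitions $U_n$ into cylinders $B_v$ with $|v|\ge n$ and $\lambda g_{|v|}<M(B_v)$. They cover $U$, so $\lambda H_n(U)\le M(U_n)$. Letting $n\to\infty$ gives $\lambda c\,M(U)\le M(U)$, which forces $M(U)=0$. Since $\{D>\lambda\}\subset U$, we have $D\le\lambda$ almost everywhere.

Letting $\lambda\to1/c$ along a sequence from each side proves that $D=1/c$ almost everywhere.

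*Arbitrary radii.* Let $n>n_0$. For $e^{-n}<r\le e^{-(n-1)}$ we have $B(u,r)=B_{u|n}$ and

$$
m^{-n}\varphi(n-1)\le g(r)\le r^{\log m}\varphi(n).
$$

It follows, letting $r\downarrow e^{-n}$ for the first inequality, that

$$
\frac{W(u|n)}{\varphi(n)}\ \le\ \sup_{e^{-n}<r\le e^{-(n-1)}}\frac{M(B(u,r))}{g(r)}\ \le\ \frac{W(u|n)}{\varphi(n-1)}. \tag{10}
$$

By (3),

$$
\mathbb E\int W(u|n)\,M(du)=\mathbb E\sum_{v\in G_n}m^{-n}W(v)^2=\mathbb EW^2.
$$

Therefore, by telescoping,

$$
\mathbb E\int\sum_{n>n_0}\Bigl(\frac{W(u|n)}{\varphi(n-1)}-\frac{W(u|n)}{\varphi(n)}\Bigr)M(du)\le\frac{\mathbb EW^2}{\varphi(n_0)}<\infty.
$$

So almost surely, for $M$-almost every $u$, the difference between the two outer terms of (10) tends to zero. The upper limit in (b) thus equals $D(u)=1/c$. $\blacksquare$
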